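\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\wti}{\widetilde}
\newcommand{\hatt}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\dott}{\,\cdot\,}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[The spectral $\zeta$-function via two integrations]{The spectral
$\zeta$-function of quasi-regular Sturm--Liouville operators via two
integrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 34B24, 47B10. Secondary: 47A10, 47G10.}
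\keywords{$\zeta$-function, quasi-regular Sturm--Liouville operators, traces,
Volterra operators, P\'olya factorization.}

\begin{abstract}
We give a short proof of the resolvent trace formula and of the integral
representation of the spectral $\zeta$-function obtained by Fucci, Piorkowski,
and Stanfill for the self-adjoint extensions of a quasi-regular
Sturm--Liouville operator bounded from below. A complex solution without zeros
reduces the initial value problem to two successive integrations. Its solution
operator therefore has trace zero and singular values $O(n^{-2})$, and it
differs from the resolvent by an operator of rank at most two. The trace
formula becomes a computation with $2\times2$ matrices, and the integral
representation follows from Euler's beta integral. Separated and coupled
boundary conditions are treated together, without Weyl asymptotics, Hadamard
factorization, or contour deformation.
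\end{abstract}

\maketitle

\section{Introduction}

Functional determinants, Casimir energies, and heat kernel coefficients can all
be extracted from the analytic continuation of a spectral $\zeta$-function (see,
e.g., \cite{Ki02}). For an ordinary differential operator $T$, the continuation
usually starts from an integral involving a characteristic function $F$, whose
zeros are the eigenvalues. This method was developed for regular problems in
\cite{KM03,GK19,FGKS21}. Fucci, Piorkowski, and Stanfill \cite{FPS24} extended it
to all self-adjoint extensions of a quasi-regular Sturm--Liouville operator that
is bounded from below. For an explicit $F$ they proved that
\begin{equation}\label{1.1}
\tr\,(T-z)^{-1}=-\frac{d}{dz}\ln F(z),\quad z\in\rho(T),
\end{equation}
and, as their main result, that for $1/2<\Re(s)<1$,
\begin{equation}\label{1.2}
\zeta(s;T)=e^{is(\pi-\Psi)}\frac{\sin(\pi s)}{\pi}\int_0^\infty dt\,t^{-s}
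\frac{d}{dt}\ln\Big[\big(te^{i\Psi}\big)^{-m_0}F\big(te^{i\Psi}\big)\Big].
\end{equation}
Here $m_0=\dim\ker T$, and $\Psi$ is the angle of the branch cut. The purpose of
this note is to give a simpler proof of both formulas under the same hypotheses.

The proof in \cite{FPS24} quotes the trace class property of the resolvent and
transforms the problem into a regular one. It then computes the Green's function
and the integral of its diagonal, once for separated and once for coupled
conditions. Finally, it deforms a contour, which is justified by Weyl's
eigenvalue asymptotics and an Abelian theorem. The same authors later derived
formulas of the type \eqref{1.2} for general sequences by Hadamard factorization
and contour deformation \cite{FPS25}, and treated limit point endpoints in
\cite{FPS26}. To apply that approach to the present $F$, one must first determine
its order of growth and match the multiplicities of its zeros with those of the
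eigenvalues.

We replace these steps by one identity. Let $V_z$ be the solution operator of
$(\tau-z)g=f$ with zero data at the left endpoint. We show that $V_z$ is unitarily
equivalent to
\begin{equation}\label{1.3}
-h_1Jh_2Jh_1,
\end{equation}
where $J$ is indefinite integration on a finite interval and $h_1,h_2$ are
bounded functions. It follows that $V_z$ has trace zero, which gives
\eqref{1.1}, and singular values $O(n^{-2})$, which gives the abscissa $1/2$ in
\eqref{1.2}. The discreteness of the spectrum, the trace class property, and the
agreement of multiplicities are consequences of the argument.

The ingredients are classical. The factorization of $\tau-z$ by means of a
solution without zeros is due to P\'olya \cite{Po22}. The use of complex
solutions for this purpose goes back to Mammana (see \cite{CD11}) and underlies
the power series method of Kravchenko and Porter \cite{KP10}. Division by a
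function without zeros is also the idea behind the regularization of Niessen and
Zettl \cite{NZ92}. Writing an integral operator as a Volterra operator plus one of
finite rank is the basic device for semi-separable kernels, see
\cite[Ch.~IX]{GGK90} and \cite[Rem.~2.3]{GM03}. For regular problems, see
\cite{DD78} for product formulas for the eigenvalues and \cite{GK19} for
\eqref{1.1}. Our last step is the scalar case of Balakrishnan's formula for
fractional powers \cite{Ba60}. What we add is the observation that \eqref{1.3}
holds up to both singular endpoints for every $z\in\C$, and that it supplies all
the analysis needed for \eqref{1.1} and \eqref{1.2}.

Section \ref{s2} defines the operators and their characteristic functions.
Section \ref{s3} contains the proofs. Section \ref{s4} illustrates the method
with the Legendre operator, and Section \ref{s5} collects some closing comments.

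A prime denotes $d/dx$ and a dot denotes $d/dz$. The spectrum and resolvent set
of $T$ are $\sigma(T)$ and $\rho(T)$. The singular values of a compact operator
$K$ are $s_1(K)\geq s_2(K)\geq\cdots$. A bounded function is identified with the
operator of multiplication by it.

\section{Self-adjoint extensions and characteristic functions}\label{s2}

Let $(a,b)\subseteq\R$, $\cH=L^2((a,b);r\,dx)$, and
\begin{equation}
\tau=\frac{1}{r(x)}\left[-\frac{d}{dx}p(x)\frac{d}{dx}+q(x)\right].
\end{equation}
We write $g^{[1]}=pg'$ and $W(f,g)=fg^{[1]}-f^{[1]}g$. The maximal operator
$T_{max}$ acts as $\tau$ on those $g\in\cH$ for which
$g,g^{[1]}\in AC_{loc}((a,b))$ and $\tau g\in\cH$. The minimal operator $T_{min}$
is the closure of its restriction to functions of compact support. Our
assumptions are those of \cite{FPS24}.

\begin{hypothesis}\label{h}
$(i)$ $p,r>0$ and $q$ is real a.e., and $1/p,\,q,\,r\in L^1_{loc}((a,b);dx)$.\\
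$(ii)$ $\tau$ is quasi-regular: for every $z\in\C$, all solutions of $\tau y=zy$
lie in $\cH$.\\
$(iii)$ $T_{min}$ is bounded from below.
\end{hypothesis}

We recall how the boundary conditions are defined (see \cite{NZ92,GLN20,Ze05}).
By $(iii)$, for a suitable $\lambda_0\in\R$ the equation $\tau y=\lambda_0y$ has a
principal solution $u_c$ and a nonprincipal solution $\hatt u_c$ at each endpoint
$c\in\{a,b\}$. These are real solutions such that $\hatt u_c$ has no zeros near
$c$ and
\begin{equation}\label{2.2}
W(\hatt u_c,u_c)=1,\qquad \lim_{x\to c}u_c(x)/\hatt u_c(x)=0.
\end{equation}
We fix any such choice. Lagrange's identity
\begin{equation}\label{2.3}
W(f,g)'=r\,(g\,\tau f-f\,\tau g)
\end{equation}
shows that $W(f,g)$ has finite limits at $a$ and $b$ when
$f,g\in\dom(T_{max})$. The generalized boundary values of $g\in\dom(T_{max})$ are
\begin{equation}\label{2.4}
\Gamma_cg=\begin{pmatrix}\wti g(c)\\ \wti g^{\,\prime}(c)\end{pmatrix}
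:=\begin{pmatrix}W(g,u_c)(c)\\ W(\hatt u_c,g)(c)\end{pmatrix},
\quad c\in\{a,b\}.
\end{equation}
Note that $\Gamma_c$ commutes with complex conjugation. By \eqref{2.2},
\[
\big(g,g^{[1]}\big)=W(g,u_c)\,\big(\hatt u_c,\hatt u_c^{[1]}\big)
+W(\hatt u_c,g)\,\big(u_c,u_c^{[1]}\big),\qquad
(u_c/\hatt u_c)'=1/(p\,\hatt u_c^{\,2}).
\]
Letting $x\to c$, we obtain the three properties that will be used below:
\begin{equation}\label{2.5}
\wti g(c)=\lim_{x\to c}\frac{g(x)}{\hatt u_c(x)},\qquad
W(f,g)(c)=\det(\Gamma_cf,\Gamma_cg),\qquad
\frac{1}{p\,\hatt u_c^{\,2}}\ \text{ is integrable near $c$}.
\end{equation}

The self-adjoint extensions of $T_{min}$ are the restrictions $T_{A,B}$ of
$T_{max}$ to the functions satisfying
\begin{equation}
\Lambda g:=A\,\Gamma_ag+B\,\Gamma_bg=0
\end{equation}
(see \cite[Ch.~10]{Ze05}, \cite{GLN20}). For separated conditions,
\begin{equation}\label{2.7}
A=\begin{pmatrix}\cos\alpha&\sin\alpha\\0&0\end{pmatrix},\quad
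B=\begin{pmatrix}0&0\\ \cos\beta&-\sin\beta\end{pmatrix},\quad
\alpha,\beta\in[0,\pi),
\end{equation}
and for coupled conditions,
\begin{equation}\label{2.8}
A=-e^{i\varphi}R,\quad B=I,\quad \varphi\in[0,\pi),\ R\in SL(2,\R).
\end{equation}

Independent solutions of $\tau y=zy$ have a nonzero constant Wronskian. By
\eqref{2.5}, $\Gamma_a$ therefore maps the space of solutions bijectively onto
$\C^2$. Denote the inverse map by $Y_z\colon\C^2\to\cH$, and put
$\theta(z,\dott)=Y_z(1,0)^\top$ and $\phi(z,\dott)=Y_z(0,1)^\top$. The
\emph{characteristic function} is
\begin{equation}\label{2.9}
F_{A,B}(z)=\det M(z),\qquad M(z):=\Lambda Y_z=A+B\,\Gamma_bY_z.
\end{equation}
Since $\det(\Gamma_bY_z)=W(\theta,\phi)=1$, in the cases \eqref{2.7} and
\eqref{2.8} this determinant equals, respectively,
\begin{align*}
&\cos\alpha\,\big[\cos\beta\;\wti\phi(z,b)-\sin\beta\;\wti\phi^{\,\prime}(z,b)\big]
-\sin\alpha\,\big[\cos\beta\;\wti\theta(z,b)-\sin\beta\;\wti\theta^{\,\prime}(z,b)\big],\\
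&1+e^{2i\varphi}-e^{i\varphi}\big[R_{22}\wti\theta(z,b)-R_{12}\wti\theta^{\,\prime}(z,b)
-R_{21}\wti\phi(z,b)+R_{11}\wti\phi^{\,\prime}(z,b)\big].
\end{align*}
These are exactly the functions $F_{\alpha,\beta}$ and $F_{\varphi,R}$ of
\cite[Sect.~3]{FPS24}.

\section{The trace formula and the spectral
\texorpdfstring{$\zeta$}{zeta}-function}\label{s3}

We use two textbook facts (see \cite[Chs.~II, III]{GK69} or
\cite[Chs.~1--3]{Si05}). First, if $K,K_1,K_2$ are compact, $C$ is bounded, and
$N$ has rank at most $k$, then
\begin{equation}\label{3.1}
\begin{gathered}
s_n(CK),\ s_n(KC)\leq\|C\|\,s_n(K),\qquad s_{n+k}(K+N)\leq s_n(K),\\
s_{2n-1}(K_1K_2)\leq s_n(K_1)\,s_n(K_2).
\end{gathered}
\end{equation}
Second, the product of two Hilbert--Schmidt integral operators in $L^2(d\mu)$ is
of trace class, and
\begin{equation}\label{3.2}
\tr(K_1K_2)=\iint d\mu(x)\,d\mu(y)\,K_1(x,y)K_2(y,x).
\end{equation}

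We begin with the initial value problem, which does not involve $A$ and $B$.

\begin{lemma}\label{l}
Assume Hypothesis \ref{h} and let $z\in\C$. There is a bounded operator $V_z$ in
$\cH$, with range in $\dom(T_{max})$, such that:\\
$(i)$ $(\tau-z)V_z=I$, $\Gamma_aV_z=0$, and $\Gamma_bV_z\colon\cH\to\C^2$ is
bounded.\\
$(ii)$ $s_n(V_z)=O(n^{-2})$ and $\tr V_z=0$.
\end{lemma}

\begin{proof}
Choose $\varepsilon=\pm1$ with $\varepsilon\Im(z)\geq0$, and let
$w=\theta(z,\dott)-i\varepsilon\phi(z,\dott)$. By \eqref{2.3} and \eqref{2.5},
\[
W(\ol w,w)(x)=-2i\varepsilon\Big(1+|\Im(z)|\int_a^x dy\,r|w|^2\Big)\neq0,
\quad a\leq x\leq b.
\]
Hence $w$ has no zeros in $(a,b)$, and $\wti w(c)\neq0$ for $c\in\{a,b\}$. By
\eqref{2.5}, $|w|$ is comparable to $|\hatt u_c|$ near $c$, so $1/(p|w|^2)$ is
integrable on $(a,b)$. Since also $w\in\cH$, we have
\begin{equation}\label{3.3}
\omega:=r|w|^2+\frac{1}{p|w|^2}\in L^1((a,b);dx).
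\end{equation}
We may thus define
\begin{equation}\label{3.4}
(V_zf)(x)=-w(x)\int_a^x\frac{dt}{p(t)w(t)^2}\int_a^t dy\,r(y)w(y)f(y),
\quad f\in\cH.
\end{equation}

$(i)$ Let $g=V_zf$. The functions $g/w$ and
\[
W(w,g)=pw^2(g/w)'=-\int_a^x dy\,rwf
\]
are locally absolutely continuous, tend to zero at $a$, and are bounded by a
constant multiple of $\|f\|$. In particular, $V_z$ is bounded and
$g,g^{[1]}\in AC_{loc}((a,b))$. By \eqref{2.3},
$-rwf=W(w,g)'=-rw(\tau-z)g$, so $(\tau-z)g=f$ and $g\in\dom(T_{max})$. Finally,
\eqref{2.5} gives
\[
\wti g(c)=\wti w(c)\,(g/w)(c),\qquad
\wti w(c)\,\wti g^{\,\prime}(c)=W(w,g)(c)+\wti w^{\,\prime}(c)\,\wti g(c).
\]
As $\wti w(c)\neq0$, the assertions about $\Gamma_aV_z$ and $\Gamma_bV_z$ follow.

$(ii)$ In $\cK=L^2((a,b);\omega\,dx)$ let $(Jh)(x)=\int_a^x dy\,\omega h$. The map
$Uf=(r/\omega)^{1/2}f$ is unitary from $\cH$ onto $\cK$, and \eqref{3.4} reads
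\begin{equation}\label{3.5}
UV_zU^{-1}=-(h_1J)(h_2Jh_1),\qquad
h_1=(r/\omega)^{1/2}w,\quad h_2=\frac{1}{pw^2\omega}.
\end{equation}
By \eqref{3.3}, $|h_1|,|h_2|\leq1$. In the variable $\xi=\int_a^x dy\,\omega$, the
operator $J$ is ordinary integration in $L^2((0,L);d\xi)$, where
$L=\int_a^b dy\,\omega<\infty$. With $k_n=(n-\frac12)\pi/L$, it maps
$\cos(k_n\xi)$ to $k_n^{-1}\sin(k_n\xi)$. These cosines and these sines are
orthogonal bases whose elements all have the same norm, so $s_n(J)=k_n^{-1}$.
Now \eqref{3.1} gives $s_{2n-1}(V_z)\leq k_n^{-2}$.

Both factors in \eqref{3.5} are Hilbert--Schmidt operators whose kernels vanish
for $y>x$. The integrand in \eqref{3.2} thus vanishes off the diagonal, and
$\tr V_z=0$.
\end{proof}

Imposing the boundary conditions is now a matter of linear algebra. The
following result contains \cite[Thms.~3.1 and 3.4]{FPS24}.

\begin{theorem}\label{t1}
Assume Hypothesis \ref{h}, and let $T_{A,B}$ be any self-adjoint extension of
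$T_{min}$. Then $T_{A,B}$ has a trace class resolvent, and its eigenvalues have
multiplicity at most two. Listed with multiplicity and by increasing modulus,
they satisfy
\begin{equation}\label{3.6}
(1+|\lambda_j|)^{-1}=O(j^{-2}).
\end{equation}
The function $F_{A,B}$ is entire, its zeros are the eigenvalues with the same
multiplicities, and
\begin{equation}\label{3.7}
\tr\,(T_{A,B}-z)^{-1}=\sum_{j=1}^\infty\frac{1}{\lambda_j-z}
=-\frac{d}{dz}\ln F_{A,B}(z),\quad z\in\rho(T_{A,B}).
\end{equation}
\end{theorem}

\begin{proof}
Let $z\in\C$ and $g\in\dom(T_{max})$. By Lemma \ref{l}\,$(i)$, the function
$g-V_z(\tau-z)g$ solves $\tau y=zy$ and has the same boundary values at $a$ as
$g$. Therefore
\begin{equation}\label{3.8}
g=Y_z\Gamma_ag+V_z(\tau-z)g.
\end{equation}
Taking $g=Y_{z+\eta}v$ with $v\in\C^2$ gives $Y_{z+\eta}=Y_z+\eta V_zY_{z+\eta}$.
For $|\eta|\,\|V_z\|<1$ it follows that
\[
M(z+\eta)=M(z)+\eta\,\Lambda V_z(I-\eta V_z)^{-1}Y_z.
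\]
Since $\Lambda V_z$ is bounded, $M$ and $F_{A,B}$ are entire, and
\begin{equation}\label{3.9}
\dot M(z)=\Lambda V_zY_z.
\end{equation}

By \eqref{3.8}, the solutions $g\in\dom(T_{max})$ of $(\tau-z)g=f$ are
$g=V_zf+Y_zv$, $v\in\C^2$. Such a $g$ lies in $\dom(T_{A,B})$ exactly when
$M(z)v=-\Lambda V_zf$. So if $F_{A,B}(z)=0$, then $z$ is an eigenvalue of
multiplicity $\dim\ker M(z)\leq2$. Otherwise $z\in\rho(T_{A,B})$ and
\begin{equation}\label{3.10}
(T_{A,B}-z)^{-1}=V_z-Y_zM(z)^{-1}\Lambda V_z.
\end{equation}
The last term has rank at most two. By Lemma \ref{l}\,$(ii)$ and \eqref{3.1}, the
resolvent is compact with singular values $O(j^{-2})$, and hence of trace class.
As $T_{A,B}$ is self-adjoint, it has an orthonormal basis of eigenfunctions, and
the choice $z=i$ gives \eqref{3.6}.

Now take the trace in \eqref{3.10}. Using $\tr V_z=0$, the cyclicity of the trace,
and \eqref{3.9}, we find
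\[
\sum_{j=1}^\infty\frac{1}{\lambda_j-z}
=-\tr_{\C^2}\big(M(z)^{-1}\Lambda V_zY_z\big)
=-\tr_{\C^2}\big(M(z)^{-1}\dot M(z)\big)
=-\frac{d}{dz}\ln\det M(z).
\]
This is \eqref{3.7}. Comparing residues shows that the multiplicities agree.
\end{proof}

Fix $\Psi\in(0,\pi)$ and place the branch cut of $z^{-s}$ on the ray
$\{te^{i\Psi}\mid t\geq0\}$, with $\arg z\in(\Psi-2\pi,\Psi)$. Positive
eigenvalues then have argument $0$ and negative ones have argument $-\pi$. This
is the convention of \cite{FPS24}, where $\Psi\in(\pi/2,\pi)$. By \eqref{3.6}, the
series
\begin{equation}
\zeta(s;T_{A,B})=\sum_{\lambda_j\neq0}\lambda_j^{-s}
\end{equation}
converges absolutely for $\Re(s)>1/2$. Let $m_0=\dim\ker T_{A,B}$. By Theorem
\ref{t1}, the function $G(z)=z^{-m_0}F_{A,B}(z)$ is entire, $G(0)\neq0$, and
\begin{equation}\label{3.12}
\frac{d}{dz}\ln G(z)=\sum_{\lambda_j\neq0}\frac{1}{z-\lambda_j}.
\end{equation}
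We can now prove the main result, \cite[Thm.~3.6]{FPS24}.

\begin{theorem}\label{t2}
Assume Hypothesis \ref{h}, and let $T_{A,B}$ be any self-adjoint extension of
$T_{min}$. For $1/2<\Re(s)<1$,
\begin{equation}
\zeta(s;T_{A,B})=e^{is(\pi-\Psi)}\frac{\sin(\pi s)}{\pi}\int_0^\infty dt\,t^{-s}
\frac{d}{dt}\ln\Big[\big(te^{i\Psi}\big)^{-m_0}F_{A,B}\big(te^{i\Psi}\big)\Big],
\end{equation}
and the integral converges absolutely.
\end{theorem}

\begin{proof}
For $\lambda_j\neq0$ put $\kappa_j=e^{i(\pi-\Psi)}\lambda_j$, whose principal
argument is $\pi-\Psi$ or $-\Psi$. By \eqref{3.12},
\[
\frac{d}{dt}\ln G\big(te^{i\Psi}\big)=\sum_{\lambda_j\neq0}\frac{1}{t+\kappa_j}.
\]
Euler's beta integral gives, for $0<\Re(s)<1$,
\[
\frac{\sin(\pi s)}{\pi}\int_0^\infty dt\,\frac{t^{-s}}{t+\kappa_j}
=\kappa_j^{-s}=e^{-is(\pi-\Psi)}\lambda_j^{-s}.
\]
It remains to sum over $j$ under the integral sign. Since $\lambda_j$ is real,
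$|t+\kappa_j|=|te^{i\Psi}-\lambda_j|\geq\max\{t,|\lambda_j|\}\sin\Psi$. With
$\nu=\Re(s)\in(1/2,1)$, we obtain from \eqref{3.6} that
\[
\sum_{\lambda_j\neq0}\int_0^\infty dt\,\frac{t^{-\nu}}{|t+\kappa_j|}
\leq\frac{1}{\nu(1-\nu)\sin\Psi}\sum_{\lambda_j\neq0}|\lambda_j|^{-\nu}<\infty.
\]
Fubini's theorem completes the proof.
\end{proof}

\subsection{Values at the positive integers}

Expanding \eqref{3.12} at the origin also gives \cite[Thm.~3.7]{FPS24}.

\begin{theorem}\label{t3}
Under the assumptions of Theorem \ref{t2}, write
$F_{A,B}(z)=\sum_{j\geq0}a_jz^j$. Then $\zeta(n;T_{A,B})=-nb_n$ for $n\in\N$,
where
\begin{equation}\label{3.14}
b_n=\frac{a_{n+m_0}}{a_{m_0}}
-\sum_{\ell=1}^{n-1}\frac{\ell}{n}\,\frac{a_{n-\ell+m_0}}{a_{m_0}}\,b_\ell.
\end{equation}
In particular, $\tr T_{A,B}^{-1}=-a_1/a_0$ if $m_0=0$.
\end{theorem}

\begin{proof}
Define $b_n=-\zeta(n;T_{A,B})/n$. For small $|z|$, expanding each term of
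\eqref{3.12} in a geometric series gives
$\dot G(z)=G(z)\sum_{\ell\geq1}\ell b_\ell z^{\ell-1}$. Comparing the
coefficients of $z^{n-1}$ yields \eqref{3.14}.
\end{proof}

\section{An example: the Legendre operator}\label{s4}

Let $\tau=-(d/dx)(1-x^2)(d/dx)$ on $(-1,1)$. With $\lambda_0=0$ we take, at both
endpoints,
\[
u_{\pm1}=\phi(0,\dott)=1,\qquad
\hatt u_{\pm1}=\theta(0,\dott)=\tfrac12\ln\frac{1-x}{1+x},
\]
so that $\Gamma_{1}Y_0=I$. At $z=0$ the solution used in Lemma \ref{l} is
$w=\theta-i$, and the two terms of $\omega$ have integrals $2+\pi^2/6$ and $\pi$.
By \eqref{2.3} and \eqref{2.4},
\[
\Gamma_1V_0f=\int_{-1}^1dx\begin{pmatrix}f\\-\theta f\end{pmatrix},
\qquad\text{hence}\qquad
\Gamma_1V_0Y_0=\begin{pmatrix}0&2\\-\pi^2/6&0\end{pmatrix}.
\]
For the separated conditions \eqref{2.7}, formulas \eqref{2.9} and \eqref{3.9}
now give
\[
a_0=-\sin(\alpha+\beta),\qquad
a_1=2\cos\alpha\cos\beta-\frac{\pi^2}{6}\sin\alpha\sin\beta.
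\]
If $\sin(\alpha+\beta)\neq0$, Theorem \ref{t3} yields
\[
\zeta(1;T_{A,B})=\frac{12\cos\alpha\cos\beta-\pi^2\sin\alpha\sin\beta}
{6\sin(\alpha+\beta)}.
\]
This agrees with the value found in \cite[Sect.~5.2]{FPS24} from the endpoint
behavior of the Legendre functions.

\section{Concluding remarks}\label{s5}

The two structural assumptions correspond to the two terms of the weight
\eqref{3.3}. Quasi-regularity makes $r|w|^2$ integrable, and boundedness from
below makes $1/(p|w|^2)$ integrable. The boundary conditions enter only through
the $2\times2$ matrix $M(z)$, which is why no case distinction arises.

The proof needs only the one-sided bound \eqref{3.6} and no information on
$F_{A,B}(z)$ for large $z$. Such information remains necessary for continuing
$\zeta(s;T_{A,B})$ to the left of $\Re(s)=1/2$. For that step, which starts from
Theorem \ref{t2} and requires further assumptions, we refer to
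\cite[Sects.~4, 5]{FPS24}.

\end{document}
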